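# Sub-diffraction writing of arbitrary charge state patterns on nitrogen vacancy centers in diamond

Claude

*Autonomous unpublished manuscript*

**Charge state depletion (CSD) selects one nitrogen vacancy (NV) center with nanometer resolution, but it resets the other centers in the focal spot. We show theoretically that the same two lasers can write any charge state pattern on an array $M$ times finer than the diffraction limit. The centers are written in order by a beam with one steep edge, so that each pulse strongly disturbs only centers that will be written later. No spectral selection, spin memory or irreversible step is needed, and the peak dose does not grow with the size of the array. This dose is $e^{O(M)}$ for a chain and $e^{O(M^2)}$ for a square lattice. We prove that no predetermined pulse sequence improves the order of either exponent.**

**Keywords**: NV center; Charge state; Sub-diffraction writing; Optical data storage

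# INTRODUCTION

Light converts the NV center between the charge states NV⁻ and NV⁰, and both states are long-lived in the dark.[1] Han et al. used this switch for super-resolution imaging.[2] Chen et al. developed it into CSD, in which a Gaussian beam initializes the charge state and a doughnut beam converts it everywhere except near the beam center. They reached a resolution of 4.1 nm.[3] Near-infrared assistance later reduced the required power.[4]

A memory, or a register of switchable spins, requires a prescribed charge state on every center. CSD does not provide this, because addressing a second center erases the first. Dhomkar et al. pointed out this obstacle and proposed to save the neighboring bits in nuclear spins.[5] Monge et al. demonstrated rewritable sub-diffraction storage using centers with different optical lines at cryogenic temperature.[6] In photochromic lithography, the obstacle is avoided by a chemical locking step.[7] A pattern can also be encoded in a single superoscillating field, but the energy then grows exponentially with the number of features.[8] We know of no earlier method that writes arbitrary sub-diffraction patterns on identical two-state centers at a dose independent of the array size.

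Here we give such a method within the rate model of Ref. 3, and we determine the optimal scaling of its dose. The idea of overwriting in a fixed order is borrowed from shingled magnetic recording.[9] A magnetic medium has a switching threshold, whereas an NV center accumulates every weak exposure. We control this accumulation with a beam derived from the Kaiser window.[10] The work is theoretical, and all numerical values for the new method come from closed formulas.

# MATERIALS AND METHODS

The centers lie in the focal plane. Each laser field $E_\nu(\mathbf r,t)$ is bounded, piecewise continuous in time, and contains only spatial frequencies up to $k=2\pi\,\mathrm{NA}/\lambda$. The spacing of the centers is

$$d=\frac{\lambda}{2\,\mathrm{NA}\,M}=\frac{\pi}{kM},\qquad M\ge1 .$$

We use one value of $k$ for all colors. Taking the longest wavelength for the construction and the shortest for the lower bound changes only constants.

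As in Ref. 3, beam $\nu$ drives the NV⁻ population toward a steady value that does not depend on intensity. This value is about 5% for 637 nm and 75% for 532 nm. We rescale the population to $p\in[0,1]$, so that these two values become 0 and 1. The two-photon rate equation is

$$\dot p=\sum_\nu\gamma_\nu\,(p_\nu-p),\qquad \gamma_\nu=\alpha_\nu|E_\nu(\mathbf r,t)|^4,\qquad p_\nu\in[0,1]. \tag{1}$$

The *dose* at a point is the time integral of $\gamma=\sum_\nu\gamma_\nu$. The cost of a sequence of duration $T$ is its peak dose,

$$\beta=\sup_{\mathbf r}\int_0^T\gamma(\mathbf r,t)\,dt. \tag{2}$$

For one doughnut pulse, this is the parameter $\beta=\alpha I_{\max}^2\tau$ of Ref. 3.

A sequence *writes the pattern* $\sigma_j\in\{0,1\}$ *with error* $\delta$ if it ends with $|p(\mathbf r_j)-\sigma_j|\le\delta$ at every center, whatever the initial state. The sequence may depend on the pattern and on the known positions, but not on measurements made during the writing.

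# RESULTS AND DISCUSSION

### Limit of single-center manipulation

The CSD resolution scales as $\beta^{-1/4}$.[3] We first check that other sequences of one-color pulses cannot improve this power.

Let the rate never exceed $\Gamma$, and let the initial state be uniform. Bernstein's inequality for band-limited fields[11] gives $|\nabla\gamma|\le4k\Gamma^{1/4}\gamma^{3/4}$. Put $\Lambda(t)=\int_t^T\gamma\,dt'$. Differentiating Eq. (1) in space and using Hölder's inequality, we get

$$|\nabla p|\le\int_0^Te^{-\Lambda}|\nabla\gamma|\,dt\le4k(\Gamma T)^{1/4}\Big(\int_0^T\gamma e^{-4\Lambda/3}dt\Big)^{3/4}\le4k(\Gamma T)^{1/4}. \tag{3}$$

The scaling of a single CSD spot is therefore already optimal for such pulses. What can be improved is the number of centers that are set independently.

### Shingled writing

**Theorem 1.** *Let $0<\delta\le1/4$, $\ell=\ln(2/\delta)$ and $\Delta=\pi^2+\ell^2/4$. Consider $N$ centers, either on a line with spacings at least $d$, or on a square lattice of spacing $d$. Put $M_*=M$ in the first case and $M_*=2M^2+3M$ in the second. Each of the $2^N$ patterns can be written with error $\delta$ by $N$ pulses, with*

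$$\beta\le\ell\Big(\frac{\Delta M_*^2}{\pi^2}+3\Big)\exp\Big(\frac{2\Delta M_*}{\pi}\Big). \tag{4}$$

*This bound does not depend on $N$.*

*The beam.* Let $S(z)=\sin\sqrt z/\sqrt z$, so that $S(-y^2)=\sinh y/y$. Put

$$\theta=kd,\qquad b=\frac\ell2,\qquad \xi=\frac{\Delta-\theta^2}{2\theta},\qquad x_0=\frac{\xi}{k},$$

and define the field amplitude

$$f(x)=\frac{S(k^2x^2-\xi^2-b^2)}{S(-b^2)}. \tag{5}$$

The Fourier transform of the Kaiser window[10] is

$$S(k^2x^2-B^2)=\frac12\int_{-1}^{1}I_0\big(B\sqrt{1-u^2}\big)\,e^{ikxu}\,du ,$$

where $I_0$ is the modified Bessel function. Hence $f$ is produced by a positive amplitude mask within the aperture, and $|f|$ is largest at $x=0$.

The target will sit on the edge of the main lobe, where $f(-x_0)=1$. The logarithmic derivative of $\sinh y/y$ is below 1, so the peak amplitude obeys

$$G=f(0)\le e^{\xi}\le e^{\Delta/2\theta}. \tag{6}$$

If $|x|\ge x_0+nd$ for an integer $n\ge1$, then

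$$k^2x^2-\xi^2-b^2\ \ge\ n(2\xi\theta+\theta^2)-b^2\ =\ n\Delta-b^2\ \ge\ n\pi^2 .$$

Since $|S(z)|\le z^{-1/2}$ for $z>0$, the total crosstalk satisfies

$$\chi=\sum_{n\ge1}\ \sup_{|x|\ge x_0+nd}f(x)^4\le\Big(\frac b{\sinh b}\Big)^4\sum_{n\ge1}\frac1{\pi^4n^2}=\frac{\ell^4e^{-2\ell}}{6\pi^2(1-e^{-\ell})^4}. \tag{7}$$

Using $\ell^5e^{-\ell}<22$ and $e^{-\ell}\le1/8$, we find $\ell\chi\le e^{-\ell}$.

*The chain.* Order the centers as $x_1<\dots<x_N$. Pulse $j$ has the amplitude $f(x-x_j-x_0)$. Its wavelength is 532 nm if $\sigma_j=1$ and 637 nm if $\sigma_j=0$. Its duration is chosen to give center $j$ the dose $\ell$.

After pulse $j$, the agreement $1-|p(x_j)-\sigma_j|$ is at least $1-e^{-\ell}$, whatever the earlier pulses did. A later pulse of dose $w$ multiplies the agreement by at least $e^{-w}$. Pulse $j+n$ is centered at least $x_0+nd$ away from $x_j$, so all later pulses together deliver at most $\ell\chi$. The final error is at most

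$$1-(1-e^{-\ell})e^{-\ell\chi}\le e^{-\ell}+\ell\chi\le\delta. \tag{8}$$

To bound $\beta$, fix any point. At most $2x_0/d+3=\Delta/\theta^2+2$ pulses are centered within $x_0+d$ of it, and each delivers at most $\ell G^4$. The others deliver at most $2\ell\chi\le\ell G^4$ in total. With Eq. (6), this gives

$$\beta\le\ell\,(\Delta/\theta^2+3)\,e^{2\Delta/\theta}. \tag{9}$$

Setting $\theta=\pi/M$ proves Eq. (4) for the chain.

*The square lattice.* We sweep across tilted lattice lines, on which the centers are far apart. Let $q=\lceil\sqrt2M\rceil$, and group the sites $d(i,j)$ by the value of $i-qj$. The resulting lines are $h=d/\sqrt{q^2+1}$ apart. The sites on each line are $\rho=d\sqrt{q^2+1}$ apart.

Let $x$ run across the lines and $y$ along them. Build $f$ as above, with $k/\sqrt2$ and $h$ in place of $k$ and $d$. For the center at $(x_j,y_j)$, use the field

$$f(x-x_j-x_0)\,\operatorname{sinc}\frac{\pi(y-y_j)}{\rho},\qquad \operatorname{sinc}u=\frac{\sin u}{u}. \tag{10}$$

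Because $\pi/\rho\le k/\sqrt2$, this field lies within the aperture. It vanishes at the other centers of the same line.

The lines are written in order of increasing $x$. Since $\sum_n\operatorname{sinc}^2\pi(u-n)=1$, all pulses of one line together deliver at most $\ell f^4$ to any point. Each line thus acts on the rest of the plane no more strongly than one pulse of the chain, and Eqs. (8) and (9) hold again. Now

$$\pi/\theta=\sqrt2M\sqrt{q^2+1}\le2M^2+3M,$$

which completes the proof. ∎

### Optimal dose

Single-spot resolution costs only a power of $M$, while Eq. (4) is exponential. For arbitrary patterns, this cost cannot be avoided.

**Theorem 2.** *There are absolute constants $c>0$ and $M_0$ with the following property. For every $M\ge M_0$, there is a finite pattern on the chain of spacing $d$ ($D=1$), and one on the square lattice ($D=2$), such that every sequence writing it with error at most $1/4$ has*

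$$\beta\ge\exp(cM^D). \tag{11}$$

*This holds even if the sequence is only required to work from one uniform initial state.*

The proof is given in the supplementary material. It allows any number of pulses, any band-limited beam shapes and simultaneous colors. It also covers vector fields, one-photon conversion, and rates proportional to the product of two intensities.

Equation (11) applies to any larger pattern that contains the hard one as a block. A large array contains many disjoint blocks, so the fraction of its patterns that require this dose tends to 1.

Let $\beta_{\rm opt}$ be the infimum of the peak doses that suffice for all patterns on all finite arrays. For fixed $\delta\le1/4$ and large $M$, the two theorems give

$$\ln\beta_{\rm opt}=\Theta(M^D),\qquad D=1,2. \tag{12}$$

Here $M^D$ is the number of bits in a diffraction cell of side $\lambda/(2\,\mathrm{NA})$. In both dimensions, the number of writable bits per cell is thus proportional to the logarithm of the dose, up to constant factors. The constants in the two theorems are far apart, and we do not determine the sharp ones.

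### Experimental requirements

For moderate accuracy, a cheaper beam is sufficient. Take $b=0$, $\Delta=6$ and $\ell=3$ in the chain construction. We have $|S(z)|\le0.2606$ for $z\ge6$ and $|S(z)|\le0.2173$ for $z\ge12$. Hence

$$\chi\le0.2606^4+2(0.2173)^4+\sum_{n\ge4}\frac1{36n^2}<0.017 .$$

The first expression in Eq. (8) is then below 0.1 for a chain of any length. Table 1 follows from $G=\sinh\xi/\xi$ and $\xi=3M/\pi-\pi/(2M)$.

**Table 1** Chain writing with error below 0.1, for $\lambda=637$ nm and NA = 0.9.

| $M$ | Spacing (nm) | Peak-to-target intensity $G^2$ | Peak dose per pulse $3G^4$ |
|---|---|---|---|
| 2 | 177 | 1.5 | 6.7 |
| 3 | 118 | 4.8 | 70 |
| 4 | 88 | 20 | $1.2\times10^3$ |
| 6 | 59 | 470 | $6.6\times10^5$ |

Reference 3 reports a conversion rate of 2.7 μs⁻¹ at 532 nm. At an assumed peak rate of 1 μs⁻¹, a chain with four bits per diffraction length takes 1.2 ms per bit. The error bound uses the quadratic law only at the target intensity and below. The main lobe may therefore saturate the transition, which allows shorter pulses. Square lattices are considerably more expensive than chains.

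The beam must be accurate relative to its amplitude at the target. Suppose the later pulses have field errors $\epsilon_n$ at a written center, in units of that amplitude. By Minkowski's inequality, $\chi^{1/4}$ increases by at most $(\sum_n\epsilon_n^4)^{1/4}$.

The scalar fields used above are exact for a chain when the polarization is perpendicular to the chain and to the optical axis. In two dimensions, they are exact for centers whose axes are normal to the plane, since these absorb only the in-plane field.

The method has three further limits:

- Writing is sequential, so changing one bit requires rewriting the later ones.
- The error is measured from the 5% and 75% steady states, which the method does not improve.
- Equation (1) omits charge transfer between centers,[12] which must be small in the sample.

A written pattern could be verified by repeating the preparation and reading one center per run. We do not treat single-shot readout of the whole array.

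# CONCLUSIONS

Within the CSD rate model, sub-diffraction charge state manipulation extends from one selected center to arbitrary patterns on arrays of unlimited size. Two colors and one beam shape are sufficient, and the peak dose is independent of the number of centers. The logarithm of the optimal dose scales as the number of bits per diffraction cell, for both chains and square lattices. Chains three to four times finer than the diffraction limit require modest intensity ratios and would be a suitable first experimental test.

# Supplementary material

This material proves Theorem 2. Lengths are in units of $d$, and $\kappa=2kd=2\pi/M$. We fix $a=10^{-5}$.

**S1. Reduction to a property of band-limited functions**

**Proposition.** *There is an absolute constant $c_0>0$ such that the following holds for $D=1,2$ and all large $M$, with $A=c_0/\kappa^D$. There is a finite set $W\subset\mathbb Z^D$, and each $x\in W$ has a successor $x^+\in W$ different from $x$, such that*

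$$|g(x^+)-g(x)|\le1/50\qquad\text{for all }x\in W$$

*whenever $g$ is real, has spatial frequencies at most $\kappa$, and satisfies $|g|\le e^A$ on $\mathbb R^D$ and $|g|\le1$ on $W$.*

We first deduce Theorem 2 from the Proposition.

*The pattern.* Each component of the graph $x\to x^+$ contains exactly one cycle. Delete one arrow of that cycle, and color the remaining tree with 0 and 1 so that neighbors differ. For every $x$, at least one of the pairs $(x,x^+)$ and $(x^+,x^{++})$ then carries different bits.

*The exposure.* Suppose a sequence writes this pattern from a uniform initial value $p_{\rm in}$, and that $\beta+1\le e^{2A}$. Put before it a uniform pulse of dose 1 with steady state $p_{\rm in}$. This does not change the outcome.

For a time $t$, collect the amplitudes of all later exposures into a vector

$$F_t(\mathbf r)=\big(\sqrt{\alpha_\nu}\,E_\nu(\mathbf r,t')\otimes E_\nu(\mathbf r,t')\big)_{\nu,\ t<t'<T}$$

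in the Hilbert space of square-integrable functions of $\nu$ and $t'$. Then $\|F_t(\mathbf r)\|^2$ is the dose received at $\mathbf r$ after $t$. For any unit vector $e$, the function $g=\operatorname{Re}\langle e,F_t\rangle$ has frequencies at most $\kappa$ and is bounded by $e^A$. For one-photon or two-color conversion, replace $E_\nu\otimes E_\nu$ by $E_\nu$ or $E_\nu\otimes E_{\nu'}$.

The quantity $\max_{x\in W}\|F_t(x)\|$ is continuous in $t$. It is at least 1 at the start and is 0 at the end. Choose $t$ where it equals 1, and let $x$ attain the maximum.

Applying the Proposition for every $e$ gives $\|F_t(y^+)-F_t(y)\|\le\eta=1/50$ for all $y\in W$. Choose $y\in\{x,x^+\}$ so that $y$ and $y^+$ carry different bits. Then $\|F_t(y)\|\ge1-\eta$.

*The contrast.* Let $p$ and $p'$ be the populations at $y$ and $y^+$. Equation (1) gives

$$\frac{d}{dt}(p-p')=-\gamma(y)(p-p')+\sum_\nu\big[\gamma_\nu(y)-\gamma_\nu(y^+)\big](p_\nu-p').$$

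By the Cauchy–Schwarz inequality,

$$\int_t^T\sum_\nu|\gamma_\nu(y)-\gamma_\nu(y^+)|\,dt'\le\|F_t(y)-F_t(y^+)\|\big(\|F_t(y)\|+\|F_t(y^+)\|\big)\le2\eta .$$

The final populations therefore obey

$$|p-p'|\le e^{-(1-\eta)^2}+2\eta<0.43 .$$

An error of at most $1/4$ requires $|p-p'|\ge1/2$, which is a contradiction. Hence $\beta>e^{2A}-1\ge e^A$ for large $M$, and Theorem 2 follows.

**S2. Estimates in one variable**

We say that a function has *type* $\omega$ if it is real and bounded on $\mathbb R$, with frequencies at most $\omega$. Such a function $\varphi$ extends to an entire function. It obeys Bernstein's inequality $\sup|\varphi^{(m)}|\le\omega^m\sup|\varphi|$ on $\mathbb R$, and $|\varphi(z)|\le e^{\omega|\operatorname{Im}z|}\sup_{\mathbb R}|\varphi|$.[11]

If $|\varphi(u)|\le Xe^{a\sqrt{|u|}}$ on $\mathbb R$, then

$$|\varphi(z)|\le X\exp\big(a\sqrt{2|z|}+\omega|\operatorname{Im}z|\big). \tag{S1}$$

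Indeed, $\varphi(z)\exp(i\omega z-a\sqrt{-2iz})$ is bounded in the upper half-plane and has modulus at most $X$ on $\mathbb R$. The Phragmén–Lindelöf principle gives Eq. (S1) there, and the lower half-plane follows by symmetry.

We use three published facts about a real polynomial $P$ of degree at most $m$. Here $\|P\|=\max_{[0,Y]}|P|$, and $Y$ is a positive integer.

- *Markov:* $\|P'\|\le(2m^2/Y)\|P\|$.
- *Chebyshev:* $|P(-y)|\le\|P\|\exp(2m\sqrt{y/Y})$ for $y\ge0$.
- *Coppersmith–Rivlin:*[13] if $m\le Y/2$ and $|P|\le1$ at $0,1,\dots,Y$, then $\|P\|\le C_1\exp(C_2m^2/Y)$, with absolute constants $C_1,C_2$.

The polynomial steps in Lemmas 1 and 2 follow Refs. 14 and 15, respectively.

**Lemma 1.** *Let $s$ exceed a sufficiently large absolute constant, and let $Y=\lceil as^2\rceil$. Suppose $\varphi$ has type $1/s$, satisfies $|\varphi(u)|\le e^{as+a\sqrt{|u|}}$ on $\mathbb R$, and satisfies $|\varphi(n)|\le1$ for $n=0,\dots,Y$. Then $|\varphi(1)-\varphi(0)|\le1/100$.*

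*Proof.* On the disc $|z|\le eY\le3as^2$, Eq. (S1) gives $|\varphi|\le e^{5as}$. Let $P$ be the Taylor polynomial at 0 of degree $m=\lceil6as\rceil\le7as$. Cauchy's estimates give $|\varphi-P|\le e^{5as-m}\le e^{-as}$ on $[0,Y]$. In particular, $|P|\le2$ at the integers of this interval.

Every point of the interval is within $1/2$ of an integer, so Markov's inequality gives $\|P\|\le2+(m^2/Y)\|P\|$. Since $m^2/Y\le49a$, we get $\|P\|\le4$ and $\|P'\|\le392a$. Thus $|\varphi(1)-\varphi(0)|\le392a+2e^{-as}\le1/100$. ∎

This proves the Proposition for $D=1$. Take $s=1/\kappa$, $c_0\le a$ and $W=\{0,\dots,2Y\}$. Set $x^+=x+1$ for $x\le Y$, and $x^+=x-1$ otherwise. Then apply Lemma 1 to $u\mapsto g(x\pm u)$.

**Lemma 2.** *Let $\varphi$ have type $\mu\le1/36$, with $|\varphi|\le e^A$ on $\mathbb R$ and $A\ge1$. Suppose $|\varphi(n)|\le B$ for all integers $n\ge0$, where $B\ge1$. Then, for an absolute constant $C\ge1$,*

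$$|\varphi(-y)|\le CB\exp\big[C\big(A\mu+\sqrt{A\mu y}\big)\big],\qquad y\ge0 .$$

*Proof.* Put $Y=\lfloor A/\mu\rfloor\ge A/(2\mu)$ and $m=\lceil e^2A\rceil\le9A\le Y/2$. Let $P$ be the Taylor polynomial at 0 of degree $m-1$. By Bernstein's inequality, on $[-Y,Y]$ we have

$$|\varphi-P|\le e^A(\mu Y)^m/m!\le e^A(eA/m)^m\le1 .$$

Hence $|P|\le2B$ at $0,\dots,Y$.

For $y\le Y$, apply the Coppersmith–Rivlin and Chebyshev bounds, with $m^2/Y\le162A\mu$. For $y>Y$, we have $A\le\sqrt{2A\mu y}$, so the bound $|\varphi|\le e^A$ suffices. ∎

**Lemma 3.** *Let $\varphi$ have type $1/s$ with $s\ge10$, and let $|\varphi(u)|\le Xe^{a\sqrt{|u|}}$ on $\mathbb R$. Fix a real $u$, an integer $m\ge1$ and a grid of unit spacing. If $|\varphi|\le1$ at all grid points within distance $m$ of $u$, then*

$$|\varphi(u)|\le2m+X\exp\big(-m+a\sqrt{2|u|}\big).$$

*Proof.* Interpolate at the $2m$ grid points nearest to $u$. After a shift and possibly a reflection, they are $-m+1,\dots,m$, and $u$ becomes $\zeta\in[0,1/2]$.

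The numerator of each Lagrange coefficient has modulus at most

$$(m-\zeta)\prod_{j=1}^{m-1}(j^2-\zeta^2)\le m!\,(m-1)! .$$

The denominator for node $i$ has modulus $(m-1+i)!\,(m-i)!\ge m!\,(m-1)!$. The interpolant is therefore at most $2m$ in modulus.

The interpolation error is at most $(m!)^2\max|\varphi^{(2m)}|/(2m)!$, where the maximum is over points within $m$ of $u$. Cauchy's estimate on circles of radius $3m$, together with Eq. (S1), bounds this by

$$9^{-m}X\exp\big(a\sqrt{2|u|}+a\sqrt{8m}+3m/s\big)\le X\exp\big(-m+a\sqrt{2|u|}\big). \qquad∎$$

**S3. The estimate at a wide lattice corner**

**Lemma 4.** *There are absolute constants $\varepsilon,c_0>0$ such that the following holds for all large $M$, with $Q=\varepsilon/\kappa$ and $A=c_0/\kappa^2$. Let $v,w$ be a basis of $\mathbb Z^2$ with $|v|\le Q$ and $|w|\ge Q/2$, and let the angle between $v$ and $-w$ be at most 45°. Let $g$ be real, with frequencies at most $\kappa$ and $|g|\le e^A$ on $\mathbb R^2$. If $|g(iv+jw)|\le1$ for all integers $i,j\ge0$, then $|g(v)-g(0)|\le1/100$.*

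*Proof.* Write $w=-Lv+v_\perp$, where $v_\perp$ is perpendicular to $v$. Because $v,w$ is a lattice basis, $|v_\perp|=1/|v|$. Put $s=1/(\kappa|v|)$. The assumptions give $s\ge1/\varepsilon$ and $L\ge\varepsilon s/3$.

The function $H(u,y)=g(uv+yv_\perp)$ has type $1/s$ in $u$. In $y$, it has type $\mu=\kappa/|v|\le\kappa$, and $A\mu=c_0s$. The hypothesis reads

$$|H(i-jL,\,j)|\le1\qquad\text{for all integers } i,j\ge0 .$$

Define the finite number

$$X=\sup_{u\in\mathbb R,\ j=0,1,2,\dots}|H(u,j)|\,e^{-a\sqrt{|u|}} .$$

We bound $X$ in terms of itself, by interpolating along distant rows and then extrapolating back.

Fix $u$, and put

$$t=s+\sqrt{|u|},\qquad m=\lceil t\rceil,\qquad J=\lceil(|u|+m)/L\rceil .$$

For $j\ge J$, every point of the grid $\mathbb Z-jL$ within distance $m$ of $u$ has the form $i-jL$ with $i\ge0$. Lemma 3 gives

$$|H(u,j)|\le B:=2m+Xe^{-m+a\sqrt{2|u|}},\qquad j\ge J .$$

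Apply Lemma 2 to $y\mapsto H(u,J+y)$. For every integer $j\ge0$, we obtain

$$|H(u,j)|\le CB\exp\big[C\big(c_0s+\sqrt{c_0sJ}\big)\big].$$

Since $|u|+m\le t^2$, we have $sJ\le s+3t^2/\varepsilon\le4t^2/\varepsilon$. The exponent is thus at most $C(c_0+2\sqrt{c_0/\varepsilon})\,t$.

Now choose the constants. First take $\varepsilon$ so small that Lemmas 1 and 3 apply for $s\ge1/\varepsilon$, and that for all $t\ge1/\varepsilon$,

$$C(2t+2)\le\tfrac12e^{at/2},\qquad Ce^{-t+2at}\le\tfrac12 .$$

Then take $c_0\le a$ so small that $C(c_0+2\sqrt{c_0/\varepsilon})\le a/2$. Finally, take $M$ large enough that $\kappa\le1/36$, $A\ge1$ and $Q\ge2$.

With these choices,

$$|H(u,j)|\le C\big(2t+2+Xe^{-t+\sqrt2at}\big)e^{at/2}\le\tfrac12e^{as+a\sqrt{|u|}}+\tfrac12X .$$

Multiplying by $e^{-a\sqrt{|u|}}$ and taking the supremum gives $X\le e^{as}$. Lemma 1, applied to $u\mapsto H(u,0)$, completes the proof. ∎

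A finite part of the cone is enough. For fixed $M$, $v$ and $w$, there is a radius $R\ge Q$ such that the hypothesis at the points with $|iv+jw|\le R$ already implies $|g(v)-g(0)|\le1/50$.

Otherwise, there would be counterexamples with $R\to\infty$. They are uniformly bounded, and their gradients are uniformly bounded by Bernstein's inequality. A subsequence would converge locally uniformly to a function with the same frequency bound, and this limit would contradict Lemma 4.

Only finitely many pairs $v,w$ have lengths at most $Q$. We fix one $R$ that works for all such pairs satisfying the assumptions of Lemma 4.

**S4. The array in two dimensions**

It remains to find a finite array in which every site is the apex of such a cone. We use Jarník's polygon.[16]

List the primitive lattice vectors of length at most $Q$ in angular order, as $e_1,\dots,e_n$. Consecutive vectors, taken cyclically, have three properties:

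1. Their angle is at most 45°, because the list contains the axis and diagonal directions.
2. They form a lattice basis, because the triangle $0,e_i,e_{i+1}$ contains no other lattice point.
3. The longer one has length above $Q/2$. Their sum is primitive and lies between them, so its length exceeds $Q$.

The vectors sum to zero, so they are the sides of a convex polygon. Dilate this polygon by a large integer $K$, and let $W$ be the set of its lattice points.

Nonadjacent sides are disjoint, and the polygon meets the line of each side only in that side. For large $K$, a disc of radius $R$ about any $x\in W$ therefore meets the lines of at most two sides, and these sides are adjacent. Choose $i$ so that all such sides are among $e_i$ and $e_{i+1}$.

Moving from $x$ along a nonnegative combination of $-e_i$ and $e_{i+1}$ preserves the two half-plane constraints of these sides. Within distance $R$, no other constraint is reached. Hence $W$ contains every lattice point of this cone that lies within $R$ of its apex $x$.

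Let $v$ be the shorter of $-e_i$ and $e_{i+1}$, and let $w$ be the other. By properties 1–3, they satisfy the assumptions of Lemma 4. Set $x^+=x+v$, which belongs to $W$ because $|v|\le R$. The finite form of Lemma 4 gives $|g(x^+)-g(x)|\le1/50$. This proves the Proposition for $D=2$ and completes the proof of Theorem 2. ∎
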